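\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Quadratic derivative NLS with angular regularity]{Sharp angular regularity and global well-posedness for general quadratic derivative Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger systems in dimensions $d\ge3$ with an arbitrary quadratic nonlinearity containing one derivative. In general such systems are ill-posed in every Sobolev space, and the known remedies are spatial decay or a special structure of the nonlinearity. We show that angular regularity can replace both. Small data in the scale-invariant Besov space with $\sigma>\frac12$ angular derivatives give global solutions which scatter, and this fails for $\sigma\le\frac12$. We apply the estimates to a laser--plasma model and to the Landau--Lifshitz equation for chiral magnets.
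\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with derivatives in the nonlinearity arise in plasma physics, in ferromagnetism and in geometry. In a perturbative approach to the Cauchy problem the first task is to recover the lost derivative. The basic tool is the smoothing estimate
$$
\Big\|\partial_1\int_0^te^{i(t-t')\Delta}F(t')\,dt'\Big\|_{L^\infty_{x_1}L^2_{t,x'}}\lesssim\|F\|_{L^1_{x_1}L^2_{t,x'}}
$$
of Kenig, Ponce and Vega \cite{kpv}. To apply it to $F=b\,\partial_1u$, one needs the coefficient $b$ to be integrable along lines. This requirement is not technical. A wave of high frequency which crosses $b$ is multiplied by the exponential of a line integral of $b$, as Mizohata \cite{miz} showed. If the nonlinearity is cubic, then $b$ is a product of two $L^2$ functions, and scale-critical global results are available, for instance for Schr\"odinger maps \cite{ik}.

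If the nonlinearity is quadratic, then $b$ is the solution itself, and no Sobolev norm controls its line integrals; see \cite{christ} for the resulting ill-posedness. The local theory of general quadratic equations therefore assumes weights \cite{kpv} or spatial summability \cite{bej,bt,mmt}. The global results \cite{ho,hmn,wang,su} concern regular data in weighted spaces. The critical regularity has been reached when the nonlinearity is non-resonant \cite{hir,iko}. For general quadratic systems we know of no result at the critical regularity, local or global, even for radial data.

Our approach comes from the work of Hong \cite{hong} on wave and Dirac equations, which builds on Sterbenz \cite{ster} and Candy and Herr \cite{ch}. The idea is that regularity with respect to the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ prevents concentration in narrow sectors. This gives a gain in frequency-localised bilinear $L^2$ estimates, and the price is a power of only the \emph{smaller} of the two angular frequencies. In \cite{hong} the gain is directed against a singularity at low output frequency. We direct it against Mizohata's obstruction, since a function which cannot concentrate near a line is integrable along it. We borrow this scheme, but none of the estimates of \cite{hong}.

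Rotations have been used for quadratic Schr\"odinger equations before. They appear together with decay in \cite{bej,ho}, for radial data in \cite{hko1}, and for a nonlinearity without derivatives in \cite{hko2}. Here they are the only assumption, and we find the exact amount that is needed.

\subsection{Quadratic derivative Schr\"odinger systems}
Let $\kappa_j\in\R\setminus\{0\}$ and $h_j\in\R$, and put $L_j=i\partial_t+\kappa_j\Delta+h_j$. For $u=(u_1,\dots,u_n):\R^{1+d}\to\mathbb C^n$ we consider
\begin{align}\label{main}
\left\{\begin{array}{l}
L_ju_j=\sum_{k,l,m}c_{jklm}\,u_k\,\partial_mu_l,\qquad j=1,\dots,n,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{align}
with arbitrary constants $c_{jklm}\in\mathbb C$. Complex conjugates are covered as well, because $\overline{u_j}$ can be added as an unknown with parameters $(-\kappa_j,-h_j)$. If all $h_j$ vanish, the system is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and the critical exponent is
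$$
s_c=\tfrac d2-1.
$$
Let $\la\Omega\ra^\sigma=(1-\Delta_{\mathbb S^{d-1}})^{\sigma/2}$. We define the angularly regular Besov space $\dot B^s_\sigma$ by
$$
\|f\|_{\dot B^s_\sigma}=\sum_{\lambda\in2^{\mathbb Z}}\lambda^s\|\la\Omega\ra^\sigma P_\lambda f\|_{L^2}.
$$
The space $\dot B^{s_c}_\sigma$ is scale-invariant. It contains the Schwartz class and all radial functions in $\dot B^{s_c}_{2,1}$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\sigma>\frac12$. If $\|u_0\|_{\dot B^{s_c}_\sigma}$ is sufficiently small, then \eqref{main} has a global solution $u\in C(\R;\dot B^{s_c}_\sigma)$. It is unique in a small ball of the space $X^{s_c}$ of Section \ref{sec:spaces}, and it depends analytically on $u_0$. It scatters: $e^{-it(\kappa_j\Delta+h_j)}u_j(t)$ converges in $\dot B^{s_c}_\sigma$ as $t\to\pm\infty$.
\end{thm}

The condition on $\sigma$ cannot be weakened, no matter how many ordinary derivatives are added.

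\begin{thm}\label{thm:sharp}
Let $d\ge3$, $s\in\R$ and $0\le\sigma\le\frac12$. For the system
\begin{align}\label{triangular}
(i\partial_t+\Delta)u_1=0,\quad(i\partial_t+\Delta)u_2=0,\quad(i\partial_t+\Delta)u_3=u_1\partial_1u_2
\end{align}
there is a sequence of Schwartz data tending to zero in $\dot B^s_\sigma$ along which $\|u_3(1)\|_{\dot B^s_\sigma}\to\infty$. Moreover, the second Picard iterate of the scalar equation $(i\partial_t+\Delta)u=u\partial_1u$ is unbounded on $\dot B^s_\sigma$.
\end{thm}

\subsubsection{Application to laser--plasma interaction}
The following system for $\mathbb C^d$-valued $u,v,w$ comes from the model of Colin and Colin \cite{cc}:
\begin{gather*}
(i\partial_t+\kappa_1\Delta)u=-(\nabla\cdot w)v,\qquad(i\partial_t+\kappa_2\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\partial_t+\kappa_3\Delta)w=\nabla(u\cdot\overline v).
\end{gather*}
Hirayama \cite{hir} proved small data scattering at the critical regularity under conditions on the coefficients. He also showed that the flow is not $C^2$ in any $H^s$ when $(\kappa_1-\kappa_3)(\kappa_2+\kappa_3)=0$. Theorem \ref{thm:main} gives scattering in $\dot B^{s_c}_\sigma$ for all non-zero coefficients, including these.

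\subsection{General semilinear systems}
The same estimates apply to
\begin{align}\label{general}
L_ju_j=\sum_{k,l,m}a_{jklm}(u)\,u_k\partial_mu_l+\sum_{k,l,m,m'}b_{jklmm'}(u)\,\partial_mu_k\partial_{m'}u_l,
\end{align}
where the coefficients are holomorphic near $0\in\mathbb C^n$.

\begin{thm}\label{thm:general}
Let $d\ge3$ and $\sigma>\frac12$. The conclusions of Theorem \ref{thm:main} hold for \eqref{general} with $\dot B^{s_c}_\sigma\cap\dot B^{d/2}_\sigma$ and $X^{s_c}\cap X^{d/2}$ in place of $\dot B^{s_c}_\sigma$ and $X^{s_c}$. If all $a_{jklm}$ vanish, they hold with $\dot B^{d/2}_\sigma$ and $X^{d/2}$.
\end{thm}

\subsubsection{Application to the Landau--Lifshitz equation}
A chiral magnet $\mathbf m:\R^{1+3}\to\mathbb S^2$ in a constant field obeys
\begin{align}\label{ll}
\partial_t\mathbf m=\mathbf m\times(\Delta\mathbf m-2D\operatorname{curl}\mathbf m+he_3),\qquad D,h\in\R.
\end{align}
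The Dzyaloshinskii--Moriya term $D\operatorname{curl}\mathbf m$ makes the equation quadratic near $\mathbf m=e_3$, so the theory of Schr\"odinger maps does not apply. Let $w$ be the stereographic coordinate $(\mathbf m_1+i\mathbf m_2)/(1+\mathbf m_3)$, evaluated at $(t,x-2Dte_3)$. Since $\mathbf m\times\operatorname{curl}\mathbf m=-(\mathbf m\cdot\nabla)\mathbf m$, equation \eqref{ll} becomes
$$
(i\partial_t+\Delta-h)w=\frac{2\overline w\,\nabla w\cdot\nabla w+2iD\,\big(w+\overline w,\,-i(w-\overline w),\,-2w\overline w\big)\cdot\nabla w}{1+w\overline w}.
$$
The system for $(w,\overline w)$ has the form \eqref{general}, which gives the following.

\begin{cor}
Let $\sigma>\frac12$ and $D,h\in\R$. If $w|_{t=0}$ is sufficiently small in $\dot B^{1/2}_\sigma\cap\dot B^{3/2}_\sigma$, then \eqref{ll} has a global solution, and $w$ scatters in this space.
\end{cor}

We do not treat large data or $d=2$. Section 2 contains the function spaces and the linear estimates. Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:general} are proved in Sections 3, 4 and 5, respectively.

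\subsection*{Notations}
\begin{enumerate}
\item We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the equation and on fixed exponents. The letters $\mu,\lambda,\lambda_0,R$ denote elements of $2^{\mathbb Z}$, and $N,N_1,N_2$ denote elements of $\{1,2,4,\dots\}$.
\item $P_\lambda$ is a smooth radial Littlewood--Paley multiplier supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. For a function $k$ on $\R^d$ we put $k_\lambda=\lambda^dk(\lambda\,\cdot)$.
\item We write $x=r\omega$ with $\omega\in\mathbb S^{d-1}$, and $A_R=\{R\le|x|<2R\}$. For a function of $(t,x)$, the norm $L^2(A)$ means $L^2(\R\times A)$. In $L^p_{x_m}L^q$ the inner norm is taken in $t$ and in the spatial variables other than $x_m$.
\item $S(t)=e^{i\kappa t\Delta}$ and $S'(t)=e^{i\kappa't\Delta}$, where $\kappa,\kappa'$ are any two of the $\kappa_j$.
\end{enumerate}

\section{Preliminaries}

\subsection{Analysis on the sphere}
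Let $H_N$ be the orthogonal projection onto spherical harmonics of degree $\ell$ with $N\le\ell+1<2N$. It commutes with radial Fourier multipliers and with multiplication by radial functions, and
$$
\|\la\Omega\ra^\sigma f\|_{L^2}^2\approx\sum_NN^{2\sigma}\|H_Nf\|_{L^2}^2.
$$
We say that $f$ has \emph{degree $<2N$} if it only involves harmonics of degree $\ell<2N$. Both $H_Nf$ and $\partial_mH_Nf$ have this property. On each sphere such a function satisfies
\begin{align}\label{bern}
\|f\|_{L^\infty_\omega}^2\lesssim N^{d-1}\|f\|_{L^2_\omega}^2,\qquad\|\nabla_\omega f\|_{L^2_\omega}\lesssim N\|f\|_{L^2_\omega}.
\end{align}
If $f$ and $g$ have degree $<2N_1$ and $<2N_2$, then $H_N(fg)=0$ for $N>2\max\{N_1,N_2\}$. We say that $f\in L^2$ has \emph{type $(\lambda,N)$} if it has degree $<2N$ and $\widehat f$ is supported in $\{\lambda/4\le|\xi|\le4\lambda\}$.

Put $\nu=\ell+\frac{d-2}2$. The kernel $Z_\ell$ of the projection onto harmonics of degree $\ell$ satisfies $|Z_\ell|\lesssim(1+\ell)^{d-2}$. For $z>0$ we have the classical expansion
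\begin{align}\label{plane}
e^{\pm iz\omega\cdot\omega'}=c_d\sum_{\ell\ge0}(\pm i)^\ell z^{-\frac{d-2}2}J_\nu(z)Z_\ell(\omega,\omega').
\end{align}
By \cite[Lemma 2.2]{guo}, $|J_\nu(z)|\lesssim z^{-1/3}(1+z^{-1/3}|z-\nu|)^{-1/4}$ for $z,\nu>10$. We also have $|J_\nu|\le1$, and $|J_\nu(z)|\lesssim z^{-1/2}$ for each of the finitely many $\nu\le10$. Hence, uniformly in $\ell\ge0$ and $z>0$,
\begin{align}\label{bessel}
zJ_\nu(z)^2\lesssim1+z^{1/2}|z-\nu|^{-1/2}.
\end{align}

\subsection{Adapted function spaces}\label{sec:spaces}
We place the nonlinearity in the Agmon--H\"ormander space $Y$ with norm
$$
\|F\|_Y=\sum_RR^{1/2}\|F\|_{L^2(A_R)}.
$$
The projections $H_N$ are contractions on $Y$. The Cauchy--Schwarz inequality gives $\|F\|_{L^1_{x_m}L^2}\lesssim\|F\|_Y$. Splitting the sum at a suitable radius gives
\begin{align}\label{Yint}
\|F\|_Y\lesssim\|F\|_{L^2}^{1/2}\,\||x|F\|_{L^2}^{1/2}.
\end{align}

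\begin{lem}\label{lem:Y}
Let $k$ be a Schwartz function and $a\in L^\infty_tL^2_x$. Then
\begin{align}
\|k_\lambda*F\|_Y&\lesssim\sum_R\min\{1,\lambda R\}R^{1/2}\|F\|_{L^2(A_R)}\le\|F\|_Y,\label{Y1}\\
\|k_\lambda*F\|_{L^2}&\lesssim\lambda^{1/2}\|F\|_Y,\label{Y2}\\
\|a\,(k_\lambda*F)\|_Y&\lesssim\lambda^{d/2}\|a\|_{L^\infty_tL^2_x}\|F\|_Y,\label{Y3}\\
\|k_\lambda*(aF)\|_Y&\lesssim\|a\|_{L^\infty_tL^2_x}\big(\lambda^{d/2}\|F\|_Y+\lambda^{(d-1)/2}\|F\|_{L^2}\big).\label{Y4}
\end{align}
\end{lem}

\begin{proof}
By scaling let $\lambda=1$. If $F$ is supported in $A_R$ and $p\in\{2,\infty\}$, Young's inequality gives
$$
\|k*F\|_{L^2_tL^p_x}+(1+R)^{-1}\||x|(k*F)\|_{L^2_tL^p_x}\lesssim\min\{1,R^{d/2}\}\|F\|_{L^2}.
$$
Together with \eqref{Yint} and $d\ge3$ this proves \eqref{Y1}--\eqref{Y3}. If $R\ge1$ and $F$ is supported in $\{|x|<2R\}$, the same argument bounds $\|k*(aF)\|_Y$ by $R^{1/2}\|aF\|_{L^2_tL^1_x}$. We apply this to $1_{|x|<1}F$ and to $1_{A_R}F$, $R\ge1$, and obtain \eqref{Y4}.
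\end{proof}

\begin{lem}\label{lem:sum}
Let $0\le\theta<\sigma$. Suppose that $H_NG_{N_1,N_2}=0$ for $N>2\max\{N_1,N_2\}$ and that $\|G_{N_1,N_2}\|_Y\le\min\{N_1,N_2\}^\theta a_{N_1}b_{N_2}$. Then $G=\sum G_{N_1,N_2}$ satisfies
$$
\big\|N^\sigma\|H_NG\|_Y\big\|_{\ell^2}\lesssim\|N^\sigma a_N\|_{\ell^2}\|N^\sigma b_N\|_{\ell^2}.
$$
\end{lem}

\begin{proof}
By symmetry we consider $N_2\le N_1$. We have $\sum N_2^\theta b_{N_2}\lesssim\|N^\sigma b_N\|_{\ell^2}$, and Young's inequality bounds the $\ell^2$ norm of $N^\sigma\sum_{N_1\ge N/2}a_{N_1}$ by $\|N^\sigma a_N\|_{\ell^2}$.
\end{proof}

Let $L$ be one of the operators $L_j$. We let $X_\lambda$ consist of those $u\in C(\R;L^2)$ with spatial Fourier support in $\{\lambda/2\le|\xi|\le2\lambda\}$ for which
$$
\|u\|_{X_\lambda}=\|u(0)\|_{L^2}+\lambda^{-1/2}\|Lu\|_Y<\infty.
$$
By \eqref{Y1}, $\|\partial_mu\|_{X_\lambda}\lesssim\lambda\|u\|_{X_\lambda}$, and by \eqref{Y2}, $Lu\in L^2$. For fixed $\sigma$ we define
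\begin{align*}
\|u\|_{X^s}&=\sum_\lambda\lambda^s\Big(\sum_NN^{2\sigma}\|P_\lambda H_Nu\|_{X_\lambda}^2\Big)^{1/2},\\
\|F\|_{Y^s}&=\sum_\lambda\lambda^{s-1/2}\Big(\sum_NN^{2\sigma}\|P_\lambda H_NF\|_Y^2\Big)^{1/2}.
\end{align*}
Each component $u_j$ is measured with its own operator $L_j$. Directly from the definitions,
\begin{align}\label{linear}
\|u\|_{X^s}\approx\|u(0)\|_{\dot B^s_\sigma}+\|Lu\|_{Y^s}.
\end{align}
Multiplication by $e^{-ih_jt}$ removes $h_j$ and changes no absolute value. We therefore take $h_j=0$ in the proofs of Lemmas \ref{lem:smooth} and \ref{lem:bil}.

\subsection{Auxiliary estimates}
We use the following estimates of \cite[Section 2]{kpv}:
\begin{align}\label{kpv}
\begin{aligned}
\||\partial_m|^{1/2}S(t)f\|_{L^\infty_{x_m}L^2}&\lesssim\|f\|_{L^2},\\
\Big\|\partial_m\int_0^tS(t-t')F(t')\,dt'\Big\|_{L^\infty_{x_m}L^2}&\lesssim\|F\|_{L^1_{x_m}L^2}.
\end{aligned}
\end{align}
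The one-dimensional case implies the general one by a Fourier transform in the other variables. If $\widehat u$ is supported in $\{\lambda/4\le|\xi|\le4\lambda\}$, then there are fixed Schwartz functions $k^m$ such that
\begin{align}\label{repro}
u=\sum_{m=1}^du^m,\qquad u^m=\lambda^{-1}k^m_\lambda*\partial_mu.
\end{align}

\begin{lem}\label{lem:smooth}
Let $u\in X_\lambda$, and let $B$ be any ball of radius $R$. Then
$$
\|u\|_{L^\infty_tL^2_x}+\lambda^{1/2}\sum_m\|u^m\|_{L^\infty_{x_m}L^2}+(\lambda/R)^{1/2}\|u\|_{L^2(B)}\lesssim\|u\|_{X_\lambda},
$$
and $S(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. The same bound holds for $u=S(t)g$ with $\|g\|_{L^2}$ on the right, if $\widehat g$ is supported in $\{\lambda/4\le|\xi|\le4\lambda\}$.
\end{lem}

\begin{proof}
The bound for $u^m$ follows from \eqref{kpv}. It implies the bound on $B$, because $B$ lies in a slab of width $2R$ in every direction. The dual of the homogeneous bound on balls is
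$$
\Big\|\int_IS(-t)Lu(t)\,dt\Big\|_{L^2}\lesssim\lambda^{-1/2}\|1_I\,Lu\|_Y
$$
for every interval $I$. This gives the energy bound and the convergence.
\end{proof}

In particular $X^s\subset C(\R;\dot B^s_\sigma)$, and every element of $X^s$ scatters in $\dot B^s_\sigma$, by dominated convergence in $(\lambda,N)$.

The next lemma is a form of the radial smoothing estimate of Barcel\'o, Ruiz and Vega \cite{brv}. It needs no angular regularity.

\begin{lem}\label{lem:radial}
Let $\widehat g$ be supported in $\{\lambda/4\le|\xi|\le4\lambda\}$, and put $V(r)=r^{d-1}\|S(t)g(r\omega)\|_{L^2_{t,\omega}}^2$. Then
$$
\|V\|_{L^{5/3}(R,2R)}\lesssim\lambda^{-1}R^{3/5}\|g\|_{L^2}^2.
$$
\end{lem}

\begin{proof}
Let $g_{\ell,n}(\tau)$ be the coefficients of $\widehat g(\tau\,\cdot)$ in an orthonormal basis of spherical harmonics. By \eqref{plane} and Plancherel's theorem in $t$,
$$
V(r)=c\sum_{\ell,n}\int_0^\infty r\tau J_\nu(r\tau)^2\,\tau^{-1}|g_{\ell,n}(\tau)|^2\tau^{d-1}\,d\tau.
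$$
By \eqref{bessel}, the function $r\tau J_\nu(r\tau)^2$ has norm $O(R^{3/5})$ in $L^{5/3}(R,2R)$, uniformly in $\nu$ and $\tau$. Minkowski's inequality finishes the proof.
\end{proof}

Angular regularity enters through the following concentration estimate. For $\alpha=1$, the first bound is the maximal estimate of Ionescu and Kenig \cite{ik}.

\begin{lem}\label{lem:max}
Let $f$ have type $(1,N)$, let $R\ge1$, and put $\alpha=\min\{1,N/R\}$. Then
\begin{align}
\|1_{A_R}S(t)f\|_{L^2_{x_m}L^\infty}&\lesssim\alpha^{1/2}\|f\|_{L^2},\label{max1}\\
\Big\|\sup_{t,\omega}|S(t)f(r\omega)|\Big\|_{L^5(R,2R)}&\lesssim\alpha^{9/10}\|f\|_{L^2}.\label{max2}
\end{align}
\end{lem}

\begin{proof}
If $N\ge R$, let $E$ be the identity. Otherwise let $E$ be the spherical convolution with a smooth non-negative zonal bump of integral one, adapted to angles at most $1/(4N)$. It acts on harmonics of degree $\ell$ as a real scalar $e_\ell$. Applying powers of $\Delta_{\mathbb S^{d-1}}$ to the bump gives $|e_\ell|\lesssim_A(1+\ell/N)^{-A}$ for all $A$. The normalised zonal harmonic is a trigonometric polynomial of degree $\ell$ in the angle and is bounded by one. Bernstein's inequality therefore gives $e_\ell\ge\frac12$ for $\ell<2N$.

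Fix a real $\beta\in C_0^\infty(0,\infty)$ equal to one on $[\frac1{16},16]$. Then $f=E\beta(-\Delta)f'$ with $\|f'\|_{L^2}\le2\|f\|_{L^2}$. By the $TT^*$ argument it suffices to estimate the kernel $K(t,x,y)$ of $E^2\beta^2(-\Delta)S(t)$ for $x,y\in A_R$.

The kernel of $\beta^2(-\Delta)S(t)$ is $O(\la t\ra^{-d/2})$, and it decays rapidly in $|x-y|$ for $|x-y|\ge C|t|$. The operator $E^2$ averages over points which have the same modulus as $x$ and lie within distance $C/\alpha$ of $x$. Thus, after increasing $C$,
\begin{align}
|K|&\lesssim\la t\ra^{-3/2},\label{K1}\\
|K|&\lesssim|x-y|^{-5}&&\text{if }|x-y|\ge C(|t|+\alpha^{-1}),\label{K2}\\
|K|&\lesssim\la|x|-|y|\ra^{-5}&&\text{if }||x|-|y||\ge C|t|.\label{K3}
\end{align}
We claim that in addition
\begin{align}\label{K4}
|K|\lesssim\alpha^2\la t\ra^{-1/2}.
\end{align}
For $\alpha=1$ this follows from \eqref{K1}. For $\alpha<1$ we first show that
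\begin{align}\label{sphere}
|E^2e^{\pm iz\omega\cdot\omega'}|\lesssim N^{d-1}z^{-(d-1)/2},\qquad z>0.
\end{align}
This is trivial for $z\le N^2$. For $z>N^2$ we use \eqref{plane}. If $\nu\le z/2$, then $|J_\nu(z)|\lesssim z^{-1/2}$ by \eqref{bessel}. If $\nu>z/2$, then $|J_\nu|\le1$ and $(1+\ell/N)^{-1}\lesssim N/z\le z^{-1/2}$. In both cases $e_\ell^2|J_\nu(z)|\lesssim z^{-1/2}(1+\ell/N)^{-d}$. Summation against $(1+\ell)^{d-2}$ gives \eqref{sphere}.

The kernel of $S(t)$ is $c|t|^{-d/2}e^{\pm iz\omega\cdot\omega'}$ times a unimodular function of $(t,|x|,|y|)$, where $z=|x||y|/(2|\kappa t|)\approx R^2/|t|$. By \eqref{sphere}, the kernel of $E^2S(t)$ is $O(\alpha^{d-1}|t|^{-1/2})$. Since $\beta^2(-\Delta)=\int\varphi(t')S(t')\,dt'$ for a Schwartz function $\varphi$, we obtain \eqref{K4}.

Now put $\varrho=|x_m-y_m|$. If $\varrho\le2C/\alpha$, we use $|K|\lesssim\alpha^2$. If $\varrho>2C/\alpha$, then either \eqref{K2} applies or $|t|\gtrsim\varrho$. Hence, for all $t$,
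$$
|K|\lesssim\alpha^21_{\varrho\le2C/\alpha}+\varrho^{-5}1_{\varrho>2C/\alpha}+\min\{\varrho^{-3/2},\alpha^2\varrho^{-1/2}\}.
$$
The integral of the right-hand side in $\varrho$ is $O(\alpha)$, and Young's inequality gives \eqref{max1}.

Finally put $\varrho=||x|-|y||$. By \eqref{K3} and \eqref{K4},
$$
|K|\lesssim\alpha^2\la\varrho\ra^{-1/2}+\min\{\alpha^2,\la\varrho\ra^{-5}\}\lesssim\alpha^{9/5}\la\varrho\ra^{-1/2}.
$$
Since $\la\varrho\ra^{-1/2}\in L^{5/2}(\R)$, convolution with it maps $L^{5/4}$ to $L^5$. This proves \eqref{max2}.
\end{proof}

\section{Bilinear estimates: Proof of Theorem \ref{thm:main}}

We shall prove that for $s\ge\frac12$ and $\sigma>\frac12$,
\begin{align}
\|u\,\partial_mv\|_{Y^s}&\lesssim\|u\|_{X^{s_c}}\|v\|_{X^s}+\|u\|_{X^s}\|v\|_{X^{s_c}},\label{bi1}\\
\|\partial_mu\,\partial_{m'}v\|_{Y^s}&\lesssim\|u\|_{X^{d/2}}\|v\|_{X^s}+\|u\|_{X^s}\|v\|_{X^{d/2}}.\label{bi2}
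\end{align}
Here $u$ and $v$ may be measured with different operators $L_j$. Since $s_c\ge\frac12$, estimates \eqref{linear} and \eqref{bi1} show that the Duhamel map of \eqref{main} is a contraction on a small ball of $X^{s_c}$. The map is polynomial, so its fixed point is analytic in $u_0$. Continuity in time and scattering hold for all elements of $X^{s_c}$. Thus Theorem \ref{thm:main} follows from \eqref{bi1}. Estimate \eqref{bi2} is needed in Section 5.

Both estimates are consequences of the following frequency-localised bound.

\begin{lem}\label{lem:bil}
Let $0<\eta\le\frac12$ and $\mu\le\lambda$. Let $u\in X_\mu$ and $v\in X_\lambda$ have degree $<2N_1$ and $<2N_2$, and put $N=\min\{N_1,N_2\}$. Then for every $R$,
\begin{align}\label{bil}
R^{1/2}\|uv\|_{L^2(A_R)}\lesssim\mu^{s_c}\lambda^{-1/2}N^{\frac12+\eta}\min\Big\{\mu R,\frac1{\mu R}\Big\}^{\eta/5}\|u\|_{X_\mu}\|v\|_{X_\lambda}.
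\end{align}
\end{lem}

Indeed, choose $\eta<\sigma-\frac12$. Inserting \eqref{bil} into \eqref{Y1} and summing over $R$, we get
$$
\|P_{\lambda_0}(uv)\|_Y\lesssim\mu^{s_c}\lambda^{-1/2}N^{\frac12+\eta}\min\{1,\lambda_0/\mu\}^{\eta/5}\|u\|_{X_\mu}\|v\|_{X_\lambda}.
$$
We apply this to the pieces $P_\lambda H_N$ of the two factors and to their derivatives, with $\mu$ the smaller and $\lambda$ the larger frequency. Lemma \ref{lem:sum} with $\theta=\frac12+\eta$ sums the angular frequencies. The derivative in \eqref{bi1} costs at most $\lambda$. So the remaining weight is
$$
\sum_{\lambda_0}\lambda_0^{s-1/2}\,\mu^{s_c}\lambda^{1/2}\min\{1,\lambda_0/\mu\}^{\eta/5},
$$
where $\lambda_0\approx\lambda$ if $\mu\ll\lambda$, and $\lambda_0\lesssim\lambda$ if $\mu\approx\lambda$. In both cases it is $O(\mu^{s_c}\lambda^s)$, because $s\ge\frac12$. Summation over $\mu$ and $\lambda$ gives \eqref{bi1}. The second derivative in \eqref{bi2} costs an extra factor $\mu$, and $s_c+1=\frac d2$.

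It remains to prove Lemma \ref{lem:bil}. If $R\le1/\mu$, Bernstein's inequality and Lemma \ref{lem:smooth} give
$$
R^{1/2}\|u\|_{L^\infty}\|v\|_{L^2(A_R)}\lesssim\mu^{d/2}\lambda^{-1/2}R\,\|u\|_{X_\mu}\|v\|_{X_\lambda},
$$
which suffices. From now on $R\ge1/\mu$.

\subsection{Reduction to free waves}
We shall show in Section \ref{sec:free} that for $f$ of type $(\mu,N_1)$ and $g$ of type $(\lambda,N_2)$,
\begin{align}\label{free}
\begin{aligned}
&R^{1/2}\|S(t)f\,S'(t)g\|_{L^2(A_R)}\\
&\qquad\lesssim\mu^{s_c}\lambda^{-1/2}\min\{N^{1/2},N(\mu R)^{-1/10}\}\|f\|_{L^2}\|g\|_{L^2}.
\end{aligned}
\end{align}
The minimum is at most $N^{\frac12+\eta}(\mu R)^{-\eta/5}$. To pass from \eqref{free} to \eqref{bil}, we localise to the time $R/\lambda$ in which $v$ crosses $A_R$. This device goes back to \cite{st}.

Let $\widehat\zeta\in C_0^\infty(|\xi|<\frac1{10})$ be radial, non-negative and non-zero, and put $\chi(x)=|x/R|^2\zeta(x/R)$. Then $\chi$ is radial, $\chi\gtrsim1$ on $A_R$, and $|\chi|\lesssim|x/R|^{1/2}$. Since $\widehat\chi$ is supported in $\{|\xi|\le\mu/10\}$, the function $\chi v$ has type $(\lambda,N_2)$ at each time. So does
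$$
G=L(\chi v)=\chi Lv+2\kappa'\nabla\chi\cdot\nabla v+\kappa'(\Delta\chi)v.
$$
We have $\|\chi Lv\|_{L^2}\lesssim R^{-1/2}\|Lv\|_Y$. Using Lemma \ref{lem:smooth} on dyadic balls and $\lambda R\ge1$, we obtain
\begin{align}\label{loc}
(\lambda/R)^{1/2}\|\chi v\|_{L^2}+(R/\lambda)^{1/2}\|G\|_{L^2}\lesssim\|v\|_{X_\lambda}.
\end{align}
Partition $\R$ into intervals $I$ of length $R/\lambda$, and choose $t_I\in I$ at which $\|\chi v(t)\|_{L^2_x}^2$ is at most its mean over $I$. For $t\in I$, Duhamel's formula gives the pointwise bound
$$
|\chi v(t)|\le|S'(t-t_I)(\chi v)(t_I)|+\int_I|S'(t-t')G(t')|\,dt'.
$$
The total size of these free waves is $c_I=\|\chi v(t_I)\|_{L^2_x}+\|G\|_{L^1(I;L^2_x)}$, and \eqref{loc} gives $\sum_Ic_I^2\lesssim\|v\|_{X_\lambda}^2$.

In the same way, $|\chi u|$ is bounded on $I$ by a superposition of free waves of type $(\mu,N_1)$. By the energy bound and the analogue of \eqref{loc}, their total size is at most
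$$
C\big(1+(R/\lambda)^{1/2}(\mu/R)^{1/2}\big)\|u\|_{X_\mu}\lesssim\|u\|_{X_\mu}.
$$
Minkowski's inequality and \eqref{free} now give \eqref{bil} on $I\times A_R$, with $c_I$ in place of $\|v\|_{X_\lambda}$. We square and sum over $I$.

\subsection{Free waves}\label{sec:free}
We prove \eqref{free}. By scaling let $\mu=1$, so that $R,\lambda\ge1$. Let $\|f\|_{L^2}=\|g\|_{L^2}=1$, and write $u=S(t)f$ and $v=S'(t)g$. Our goal is
\begin{align}\label{goal}
\mathcal I:=(\lambda R)^{1/2}\|uv\|_{L^2(A_R)}\lesssim\min\{N^{1/2},NR^{-1/10}\}.
\end{align}
By \eqref{repro}, \eqref{max1} and Lemma \ref{lem:smooth}, we always have
\begin{align}\label{always}
\mathcal I\le(\lambda R)^{1/2}\sum_m\|1_{A_R}u\|_{L^2_{x_m}L^\infty}\|v^m\|_{L^\infty_{x_m}L^2}\lesssim\min\{R,N_1\}^{1/2}.
\end{align}
This proves \eqref{goal} if $R\le N$. We assume $R>N$ from now on. Let $C_0$ be a large constant, to be fixed in Case 3.

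\subsubsection{Case 1: $N=N_1$}
The first bound in \eqref{goal} follows from \eqref{always}. For the second we use H\"older's inequality in $r$, then \eqref{max2} and Lemma \ref{lem:radial}:
$$
\|uv\|_{L^2(A_R)}^2\le\int_R^{2R}\sup_{t,\omega}|u|^2\,V(r)\,dr\lesssim(N/R)^{9/5}\lambda^{-1}R^{3/5}.
$$
Hence $\mathcal I\lesssim N^{9/10}R^{-1/10}$.

\subsubsection{Case 2: $N=N_2$ and $\lambda\le C_0$}
The proofs of \eqref{always} and of Case 1 do not use the order of the two frequencies. We rescale by $\lambda$ and apply them with the roles of $u$ and $v$ exchanged. The loss is a power of $C_0$.

\subsubsection{Case 3: $N=N_2$ and $\lambda>C_0$}
Now $u$ has no useful angular regularity. On the other hand, $v$ moves almost radially through $A_R$ and is much faster than $u$. We exploit this by a bilinear virial identity in the spirit of Planchon and Vega \cite{pv}, in the radial variable. Put
$$
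Z(t,r)=\int|u(t,y)|^2\arctan(r-|y|)\,dy,\qquad W=\partial_rZ=\int\frac{|u(t,y)|^2}{\la r-|y|\ra^2}\,dy.
$$
Then $|Z|+W\lesssim1$, $|\partial_rW|+|\partial_r^2W|\lesssim W$, and $W(t,r)\lesssim\la r-r'\ra^2W(t,r')$. Since $u$ has frequency of size one, we have $|u|^2+|\nabla u|^2\lesssim|u|^2*\la\cdot\ra^{-10d}$. Together with $\partial_t|u|^2=-2\kappa\operatorname{div}\operatorname{Im}(\overline u\nabla u)$ this gives
\begin{align}\label{W}
|\partial_tZ|\lesssim W,\qquad r^{d-1}\|u(t,r\omega)\|_{L^2_\omega}^2\lesssim W(t,r).
\end{align}

Take a non-negative $\psi\in C_0^\infty(\frac12,4)$ equal to one on $[1,2]$, and put
$$
b=\psi(r/R)W^{1/2},\qquad\mathcal I_0=\|bv\|_{L^2}^2,\qquad\mathcal I_1=\|b\,\partial_rv\|_{L^2}^2.
$$
Both quantities are finite by Lemma \ref{lem:smooth}. By \eqref{bern} and \eqref{W},
$$
\|uv\|_{L^2(A_R)}^2\lesssim(N/R)^{d-1}\mathcal I_0.
$$
It therefore suffices to prove $\mathcal I_0\lesssim\lambda^{-1}$, since this yields $\mathcal I\lesssim NR^{-1/2}$, which implies \eqref{goal} for $R>N$.

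Let $a=\psi(r/R)^2Z$. The momentum identity for $v$, tested with the vector field $a\omega$, reads
\begin{align*}
\frac d{dt}\int a\operatorname{Im}(\overline v\partial_rv)\,dx
&=\int\partial_ta\,\operatorname{Im}(\overline v\partial_rv)\,dx+2\kappa'\int\Big(\partial_ra\,|\partial_rv|^2+\frac a{r^3}|\nabla_\omega v|^2\Big)dx\\
&\quad-\frac{\kappa'}2\int\Delta\Big(\partial_ra+\frac{d-1}ra\Big)|v|^2\,dx.
\end{align*}
The function $a$ is supported in $\{R/2\le r\le4R\}$, where
$$
|\partial_ta|\lesssim b^2,\quad|\partial_ra-b^2|+\frac{|a|}r\lesssim\frac1R,\quad\Big|\Delta\Big(\partial_ra+\frac{d-1}ra\Big)\Big|\lesssim b^2+\frac1R.
$$
We integrate in time. The boundary terms are $O(\lambda)$. The terms with a factor $1/R$ are also $O(\lambda)$, by Lemma \ref{lem:smooth}. Hence $\mathcal I_1\lesssim\lambda+(\mathcal I_0\mathcal I_1)^{1/2}+\mathcal I_0$, that is,
\begin{align}\label{vir}
\mathcal I_1\lesssim\lambda+\mathcal I_0.
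\end{align}

Conversely, the properties of $W$ imply
$$
b(t,x)\lesssim\la x-y\ra\,b(t,y)+R^{-1}|x-y|\,1_{|x|\le4R}.
$$
We insert this into \eqref{repro} and apply Lemma \ref{lem:smooth} to $\nabla v$ on balls $B$ of radius $4R$:
$$
\lambda\|bv\|_{L^2}\lesssim\|b\nabla v\|_{L^2}+(\lambda R)^{-1}\sup_B\|\nabla v\|_{L^2(B)}\lesssim\|b\nabla v\|_{L^2}+1.
$$
As $b$ is radial and $N<R$, \eqref{bern} gives $\|b\nabla v\|_{L^2}^2\lesssim\mathcal I_1+\mathcal I_0$. With \eqref{vir} we obtain $\lambda^2\mathcal I_0\lesssim\lambda+\mathcal I_0$. If $C_0$ is large, the last term is absorbed and $\mathcal I_0\lesssim\lambda^{-1}$. This completes the proof of Lemma \ref{lem:bil}, and hence of Theorem \ref{thm:main}.

\section{Failure of the bilinear estimate: Proof of Theorem \ref{thm:sharp}}

Put
$$
T(f,g)=\int_0^1e^{-it\Delta}\big(e^{it\Delta}f\;\partial_1e^{it\Delta}g\big)\,dt.
$$
The solution of \eqref{triangular} with data $(f,g,0)$ satisfies $u_3(1)=-ie^{i\Delta}T(f,g)$, and $e^{i\Delta}$ is an isometry of $\dot B^s_\sigma$. By bilinearity it suffices to show that no bound
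\begin{align}\label{false}
\|T(f,g)\|_{\dot B^s_\sigma}\lesssim\|f\|_{\dot B^s_\sigma}\|g\|_{\dot B^s_\sigma}
\end{align}
holds for Schwartz functions with compact Fourier support away from the origin. We test it with a fast wave crossing a long thin bump. Suppose that \eqref{false} holds.

Fix $g_0\ne0$ with $\widehat{g_0}\in C_0^\infty$, and put $g=x_2g_0$ and $g^\lambda=e^{i\lambda x_1}g$ for large $\lambda$. Then $\|\la\Omega\ra g^\lambda\|_{L^2}\lesssim\lambda$. Moreover,
$$
g^\lambda=i\lambda^{-1}\Omega_{12}(e^{i\lambda x_1}g_0)+O_{L^2}(\lambda^{-1}),
$$
so $\|\la\Omega\ra^{-1}g^\lambda\|_{L^2}\lesssim\lambda^{-1}$. Interpolation gives $\|\la\Omega\ra^{\pm\sigma}g^\lambda\|_{L^2}\lesssim\lambda^{\pm\sigma}$. Since $g^\lambda$ has frequency $\approx\lambda$, \eqref{false} implies
$$
|\la T(f,g^\lambda),g^\lambda\ra_{L^2}|\lesssim\lambda^{-s-\sigma}\|T(f,g^\lambda)\|_{\dot B^s_\sigma}\lesssim\|f\|_{\dot B^s_\sigma}.
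$$
By Galilean invariance the inner product equals
$$
\int_0^1\!\!\int(e^{it\Delta}f)(x+2\lambda te_1)\,\big[(i\lambda+\partial_1)e^{it\Delta}g\big](x)\,\overline{e^{it\Delta}g(x)}\,dx\,dt.
$$
We substitute $y=2\lambda t$ and let $\lambda\to\infty$. Dominated convergence gives
\begin{align}\label{xray}
\Big|\int|g(x)|^2\int_0^\infty f(x+ye_1)\,dy\,dx\Big|\lesssim\|f\|_{\dot B^s_\sigma}.
\end{align}

Write $x=(x_1,x')$. Choose $\varphi(x')$ with $\widehat\varphi\in C_0^\infty(\R^{d-1}\setminus\{0\})$ and $\int\varphi|g|^2\,dx\ne0$. Choose $\phi(x_1)$ with $\widehat\phi\in C_0^\infty(\R)$ and $\int_0^\infty\phi=1$. Put
$$
f=\sum_{k=1}^Kf_k,\qquad f_k=2^{-k}\phi(2^{-k}x_1)\varphi(x').
$$
We have $\int_0^\infty f_k(x+ye_1)\,dy=\varphi(x')(1+O(2^{-k}|x_1|))$. So the left-hand side of \eqref{xray} is $\gtrsim K$ for large $K$.

On the other hand, $\|f_k\|_{L^2}\lesssim2^{-k/2}$ and $\|\la\Omega\ra f_k\|_{L^2}\lesssim2^{k/2}$, and thus
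$$
N^{1/2}\|H_Nf_k\|_{L^2}\lesssim\min\{N/2^k,2^k/N\}^{1/2}.
$$
The support of $\widehat f$ lies in a fixed compact set away from the origin. Since $\sigma\le\frac12$, Young's inequality gives
$$
\|f\|_{\dot B^s_\sigma}\lesssim\|\la\Omega\ra^{1/2}f\|_{L^2}\lesssim K^{1/2}.
$$
This contradicts \eqref{xray} as $K\to\infty$.

For the scalar equation, the polarised second iterate is a constant multiple of $e^{i\Delta}(T(f,g)+T(g,f))$. The same computation gives $\la T(g^\lambda,f),g^\lambda\ra_{L^2}\to0$ as $\lambda\to\infty$, so the argument applies unchanged.

\section{Multilinear estimates: Proof of Theorem \ref{thm:general}}

It remains to handle the coefficients in \eqref{general}.

\begin{lem}\label{lem:mod}
For $s\in\{s_c,\frac d2\}$ we have $\|aF\|_{Y^s}\lesssim\|a\|_{X^{d/2}}\|F\|_{Y^s}$.
\end{lem}

\begin{proof}
First let $a$ and $F$ be single pieces $P_\mu H_{N_1}a$ and $P_\lambda H_{N_2}F$. By Bernstein's inequality, \eqref{Y1} and \eqref{Y3},
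$$
\|P_{\lambda_0}(aF)\|_Y\lesssim\min\{\mu,\lambda\}^{d/2}\|a\|_{L^\infty_tL^2_x}\|F\|_Y.
$$
For $\lambda_0\lesssim\lambda$, \eqref{Y4} and \eqref{Y2} also give
$$
\|P_{\lambda_0}(aF)\|_Y\lesssim\lambda_0^{(d-1)/2}\lambda^{1/2}\|a\|_{L^\infty_tL^2_x}\|F\|_Y.
$$
We use the first bound if $\mu\ll\lambda$ or $\lambda\ll\mu$, in which case $\lambda_0\approx\max\{\mu,\lambda\}$. We use the second if $\mu\approx\lambda$. Since $0\le s-\frac12\le\frac d2$, in each case
$$
\sum_{\lambda_0}\lambda_0^{s-1/2}\cdot(\text{the constant in the bound})\lesssim\mu^{d/2}\lambda^{s-1/2}.
$$
We sum the angular frequencies by Lemma \ref{lem:sum} with $\theta=0$, and use the energy bound of Lemma \ref{lem:smooth}.
\end{proof}

Let $X=X^{s_c}\cap X^{d/2}$, and expand the coefficients of \eqref{general} in power series. By \eqref{bi1}, \eqref{bi2} and repeated use of Lemma \ref{lem:mod}, each monomial of degree $p\ge2$ in the nonlinearity is a $p$-linear map from $X$ to $Y^{s_c}\cap Y^{d/2}$ of norm at most $C^p$. Hence the nonlinearity is analytic on a small ball of $X$ and vanishes to second order at the origin. By \eqref{linear} the Duhamel map is a contraction there, and we conclude as in Section 3.

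If all $a_{jklm}$ vanish, only \eqref{bi2} and Lemma \ref{lem:mod} with $s=\frac d2$ are needed, and the argument closes in $X^{d/2}$. This completes the proof of Theorem \ref{thm:general}.

\end{document}
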